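# Connected Chern numbers and quantized edge currents in interacting multi-magnon systems

Claude

*Autonomous unpublished manuscript*

## Abstract

The center-of-mass Chern number of Qin, Mei, Ke, Zhang and Lee characterizes isolated bands of multi-particle bound states in periodic lattices. It gives no label to scattering continua, and it need not count edge states once the bound states can break up at the boundary. We remove both restrictions for any fixed number $N$ of magnons or bosons with finite-range interactions of arbitrary strength. To every gap of the $N$-particle spectrum we assign a *connected Chern number*, whose definition needs no translation symmetry. We prove that it is an integer for periodic systems and their gapped deformations, and that across an isolated band it jumps by the center-of-mass Chern number. We then prove a bulk-edge correspondence for arbitrary boundary terms: the energy-resolved $N$th virial coefficient of the edge current is fixed by connected Chern numbers, whether or not any edge bound state survives. The breakup regime occurs in the XXZ model with open boundaries. We also solve a model with a nonzero invariant and no edge bound state, in which the invariant is the winding of a scattering phase.

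## 1. Introduction

For a single particle, the Chern number of the bands below a gap [2] counts the chiral edge states in that gap [3,4]. Qin *et al.* [1] extended the Chern number to interacting particles by using the momentum associated with translations of all particles together. They computed it for two-magnon bound states of an XXZ model with flux, and found matching edge states numerically. Lin, Ke and Lee [5] later related this invariant to the one defined by twisted boundary conditions [6]. Two-body Chern bands have also been studied in other lattice models [7–9].

These works concern bands that are separated from the scattering continua, and the continua raise two problems. In the bulk, a bound-state band can touch a continuum and lose its Chern number, a regime left open in [7]. At a boundary, a cluster that is stable in the bulk can split into fragments, one of which stays on the edge. The resulting continuum can cover the bulk gap, so there may be no edge levels to count. Such continua were observed in [8,10,11], and failures of the bulk-edge correspondence for interacting excitations were reported in [12,13]. To our knowledge, no integer invariant or correspondence that includes these channels has been established.

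Here we give both, for every particle number. The main tool is the connected trace of the quantum virial expansion [14,15], which we apply to the real-space Chern formula of [16]. The edge argument adapts the single-particle commutator method of [4]. It is related to the equality of edge current and magnetization at positive temperature [17,18], which involves quantities that are not quantized. The integrality proof starts from the link between twist angle and center-of-mass (c.o.m.) momentum used in [5]. Section 2 states the results, section 3 applies them, and the appendices contain the proofs.

## 2. Topological invariant of an $N$-particle gap

Each unit cell $x\in\mathbb Z^2$ carries a finite-dimensional Hilbert space. It has an orthonormal basis of states of definite particle number, exactly one of which is empty. Operators on different cells commute. This covers magnons, and also bosons of several species, whose occupations can be cut off at $N$.

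We call $A=\sum_x a_x$ *extensive* if the $a_x$ are uniformly bounded and each $a_x$

- acts on a set of cells that contains $x$ and has diameter at most a fixed $r$;
- conserves particle number and annihilates the empty state of that set.

Such an operator is bounded on each $n$-particle space $\mathcal H_n$. The Hamiltonian $H=\sum_x h_x$ is any Hermitian extensive operator.

Let $\alpha=(n_1,\dots,n_m)$ be an ordered list of positive integers with sum $N$. Put $\mathcal H_\alpha=\mathcal H_{n_1}\otimes\cdots\otimes\mathcal H_{n_m}$, and let $A_\alpha$ be the sum of the copies of $A$ on the $m$ factors. Thus $H_\alpha$ describes $m$ fragments that do not interact with each other. We say that $E$ lies in an *$N$-particle gap* if

$$E\notin\operatorname{spec}H_\alpha\quad\text{for all }\alpha. \tag{1}$$

If $H$ is periodic in at least one direction, finitely supported approximate eigenvectors of the fragments can be moved far apart. Then $\operatorname{spec}H_\alpha\subset\operatorname{spec}H_N$, and (1) just says $E\notin\operatorname{spec}H_N$. Repeating a list $d$ times shows that (1) places $E/d$ in an $(N/d)$-particle gap for every divisor $d$ of $N$.

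The *profile* $c$ of a product basis vector of $\mathcal H_\alpha$ is its occupation number in each cell, summed over the factors. Let $\Pi_c$ project onto the vectors with profile $c$. For an expression $Q$ built from extensive operators, let $Q_\alpha$ be its value when every $A$ is replaced by $A_\alpha$. The *connected trace* is

$$\tau_N(Q)=\sum_c\langle Q\rangle_c,\qquad 
\langle Q\rangle_c=\sum_\alpha\frac{(-1)^{m-1}}{m}\operatorname{Tr}(\Pi_cQ_\alpha). \tag{2}$$

The weights cancel the contributions of widely separated fragments.

Let $\Theta_\nu$ count the particles with $x_\nu\ge0$, for $\nu=1,2$. Let $P_\alpha$ be the spectral projection of $H_\alpha$ below $E$, scattering states included. We define

$$\sigma_N(E)=2\pi i\,\tau_N\big(P\,[[P,\Theta_1],[P,\Theta_2]]\big), \tag{3}$$

$$C_N(E)=\frac1{N^2}\sum_{d\mid N}\mu(d)\,\sigma_{N/d}(E/d), \tag{4}$$

where $\mu$ is the Möbius function. We call $C_N(E)$ the *connected Chern number*.

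For periodic $H$ there is also a description on an $L\times L$ torus, with $L$ a multiple of $N$. Let $X_\nu=\sum_x x_\nu n_x$ and $H(\theta)=\sum_xe^{-i\theta\cdot X}h_xe^{i\theta\cdot X}$, using local coordinates in each term. Let $P(\theta)$ project onto all $N$-particle states below $E$. With $T_v$ the cotranslation by $v$, put

$$S=\frac1{N^2}\sum_{v\in G}\chi(v)T_v,\qquad G=\tfrac LN\mathbb Z^2/L\mathbb Z^2,\qquad \chi(v)=e^{2\pi iv_1/L}.$$

The projection $S$ selects one class of c.o.m. momenta modulo $2\pi N/L$. Its Chern number is

$$\mathrm{Ch}(L)=\frac1{2\pi i}\int_{[0,2\pi/L]^2}\operatorname{Tr}\big(SP\,[\partial_1P,\partial_2P]\big)\,d^2\theta. \tag{5}$$

**Theorem 1 (bulk).** *Let $E$ lie in an $N$-particle gap.*

*(i) The sum defining $\sigma_N(E)$ converges absolutely. Its value is constant in the gap and independent of the positions of the two lines that define $\Theta_1,\Theta_2$. It is also constant along any path of Hamiltonians that satisfies (1) and whose terms vary continuously, uniformly in $x$.*

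*(ii) If $H$ is periodic, $\mathrm{Ch}(L)$ coincides with a polynomial in $L$ for all large multiples $L$ of $N$. The constant term is $C_N(E)$, and it is an integer. Hence $C_N(E)\in\mathbb Z$ for every $H$ joined to a periodic one by a path as in (i).*

*(iii) Let $H$ be periodic, and let $E_-<E_+$ lie in $N$-particle gaps. Suppose $[E_-,E_+]$ misses $\operatorname{spec}H_\alpha$ whenever $m\ge2$. Then this interval contains finitely many bound-state bands, and $C_N(E_+)-C_N(E_-)$ is their total c.o.m. Chern number in the sense of [1].*

Part (iii) recovers the invariant of [1]. Part (ii) also assigns an integer to each continuum lying between two gaps, namely the jump of $C_N$ across it. The integers survive any disorder that is weak compared with the gap.

Möbius inversion of (4) gives

$$\sigma_N(E)=\sum_{n\mid N}n^2\,C_n(nE/N). \tag{6}$$

The term with $n<N$ comes from the exchange of $N/n$ identical clusters. Formula (6) has the same form as the multiple-cover formula of Ooguri and Vafa [19], although we use nothing from that theory. The subtraction in (4) is necessary: free bosons have $\sigma_N(E)=C_1(E/N)$, and hence $C_N=0$ for $N\ge2$ (appendix C).

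We now add a boundary. Let $H^e$ be any Hermitian extensive operator on the half-plane $x_2\ge0$ whose terms agree with those of $H$ outside a boundary layer of finite thickness. Let $\Delta$ be an open interval of energies satisfying (1), and take $\rho\in C_c^\infty(\Delta)$ with $\int\rho=1$. The current across the vertical line is $j=i[H^e,\Theta_1]$. Define

$$I_N=2\pi\,\tau_N\big(\tfrac12\{\rho(H^e),j\}\big). \tag{7}$$

In a finite sample, the thermal expectation of $j$ has the formal expansion $\sum_N z^N\tau_N(e^{-H^e/T}j)$ in the fugacity $z$. So $I_N/2\pi$ is the $N$th virial coefficient of the edge current, resolved in energy.

**Theorem 2 (bulk-edge correspondence).** *For every such $H^e$ and $\rho$, the sum in (7) converges absolutely. For $E\in\Delta$,*

$$I_N=\frac{\sigma_N(E)}N=\sum_{n\mid N}\frac{n^2}{N}\,C_n(nE/N). \tag{8}$$

No periodicity and no assumption on the spectrum of $H^e$ is needed. The usual counting of edge states is a special case.

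**Corollary.** *Suppose $H^e$ is periodic along the edge, and let $E\in\Delta$.*

*(a) If $C_N(E)\ne0$, then $E\in\operatorname{spec}H^e_N$.*

*(b) Suppose $E\notin\operatorname{spec}H^e_\alpha$ whenever $m\ge2$. Then the spectrum of $H^e_N$ near $E$ consists of branches of edge bound states. The net number that cross $E$ upward as the c.o.m. momentum increases is $C_N(E)$.*

Part (b) proves, for all $N$, the correspondence observed in [1] for two magnons. The next section shows that its hypothesis fails in natural situations and cannot be dropped.

## 3. Breakup of topological bound states at an edge

### 3.1. The XXZ model with an open boundary

Consider the spin model of [1] on sites $(l,y)$ with $y\ge0$. Write $t$ and $V$ for its couplings $J_x$ and $V_x$. Substitute $S^z=n-\frac12$, and drop a constant and a multiple of the total magnon number. This gives the hard-core boson Hamiltonian

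$$\begin{aligned}H^e={}&-t\sum_{l,y}\big(e^{2\pi i\beta y}b^\dagger_{l+1,y}b_{l,y}+\lambda b^\dagger_{l,y+1}b_{l,y}+\mathrm{h.c.}\big)\\&-V\sum_{l,y}\big(n_{l,y}n_{l+1,y}+\lambda n_{l,y}n_{l,y+1}\big)-\frac{\lambda V}2\sum_l n_{l,0}.\end{aligned} \tag{9}$$

The last term arises because each boundary spin lacks one vertical bond. It is absent from the boson Hamiltonian used for the spectra in [1].

Fix $\lambda>1$ and let $V/t$ be large. Nondegenerate perturbation theory shows that the boundary term binds a single magnon with energy

$$\varepsilon(k)=-\tfrac12\lambda V-2t\cos k+O(t^2/V).$$

Two separated edge magnons therefore fill an interval with endpoints $-\lambda V\pm4t+O(t^2/V)$. According to the effective Hofstadter model of [1], the lowest bound-state subbands, formed by vertical pairs, lie within $O(t^2/V)$ of $-\lambda V$. All gaps between them are thus covered by the edge continuum, and part (b) of the Corollary does not apply.

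Theorem 2 does apply. Since $E/2$ lies below the bulk one-magnon spectrum, $C_1(E/2)=0$ and $I_2=2C_2(E)$. For $\beta=1/3$, the three lowest subbands have Chern numbers $\pm(1,-2,1)$ [1], the overall sign being a convention. The two gaps therefore carry exactly $I_2=\pm2$ and $I_2=\mp2$.

The model is periodic only for rational $\beta$. Appendix B shows that $C_N(E)$ is locally constant in $\beta$, so it is an integer in every gap, for every $N$ and every real flux.

### 3.2. A topological edge without bound states

Take two bosonic atoms $a,b$ and a molecule $M$, which counts as two particles. Let

$$\begin{aligned}H^e={}&-\sum_{l,\,y\ge0}\big(e^{2\pi iy/3}M^\dagger_{l+1,y}M_{l,y}+M^\dagger_{l,y+1}M_{l,y}+\mathrm{h.c.}\big)+20\sum_{l,\,y\ge1}(n^a_{l,y}+n^b_{l,y})\\
&+\sum_l\Big[10(n^a_{l,0}-n^b_{l,0})+\big(\gamma M^\dagger_{l,0}a_{l,0}b_{l,0}-2a^\dagger_{l+1,0}a_{l,0}+\mathrm{h.c.}\big)\Big],\end{aligned} \tag{10}$$

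with real $\gamma\neq0$. The bulk two-particle spectrum consists of the point $40$ and three isolated Hofstadter bands inside $(-4,4)$. By [2] and Theorem 1(iii), $|C_2|=1$ in both gaps between these bands, and so $|I_2|=2$.

In the window $|E|<4$, only the molecule and an $ab$ pair on the boundary row contribute. All other two-particle sectors decouple and have energies of modulus at least $10$.

At total momentum $k$, let $\psi_y$ be the molecular amplitude and $h(k)$ the half-line Harper operator. Let $u_p$ be the pair amplitude at separation $p$, with the Bloch phase attached to the position of $b$. The eigenvalue equations are

$$E\psi_y=(h(k)\psi)_y+\gamma\delta_{y0}u_0,\qquad Eu_p=-2(u_{p+1}+u_{p-1})+\gamma\delta_{p0}\psi_0. \tag{11}$$

For $|E|<4$, the solutions of the second equation oscillate on each half-line, so square summability forces $u=0$. This gives $\psi_0=0$, and the first equation then gives $\psi_1=\psi_2=\cdots=0$. Hence **there is no edge bound state in either gap, at any momentum.**

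The invariant appears instead in the scattering states $u_p=\cos(q|p|+\delta)$, where $E=-4\cos q$ and $0<q<\pi$. For $E$ in a gap, eliminating $\psi$ gives

$$\tan\delta(k,E)=-\frac{\gamma^2}{\sqrt{16-E^2}}\,\langle0|(E-h(k))^{-1}|0\rangle. \tag{12}$$

Every eigenvector of $h(k)$ has $\psi_0\ne0$. So $e^{2i\delta}=-1$ exactly when an edge branch of $h(k)$ has energy $E$, and an upward crossing makes $e^{2i\delta}$ pass $-1$ clockwise. By the single-particle correspondence, $e^{2i\delta}$ winds $-C_2(E)$ times around the Brillouin zone, for every $\gamma\neq0$. This is a two-body analogue of the Levinson-type formulation of Graf and Porta [20].

## 4. Conclusion

We have extended the c.o.m. Chern number from isolated bound-state bands to all gaps of the $N$-particle spectrum. The resulting integers determine the connected edge current through (8), even when the edge bound states dissolve completely.

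The results assume fixed $N$, finite range, Bose statistics and a true spectral gap. Theorem 2 holds without periodicity, but we have proved integrality only for systems that can be deformed to periodic ones. We make no claim about mobility gaps or about convergence of the virial series.

## Appendix A. Properties of the connected trace

We write $O(D^{-\infty})$ for a quantity that is $O(D^{-p})$ for every $p$. We take $r$ large enough to bound the range of all extensive operators that occur, and we drop the index of $\tau_N$ when it is clear.

**Lemma 1.** *Let $w$ be a product of $D$ extensive operators. Then $\langle w\rangle_c$ depends only on their terms within distance $Dr$ of $c$. It vanishes unless $\operatorname{diam}c\le2NDr$ and $c$ comes within $Dr$ of the support of every factor.*

*Proof.* A local term acts nontrivially only if it touches a particle, and it enlarges the occupied region by at most $r$. This proves everything except the bound on the diameter.

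If that bound fails, then $c=c'+c''$ with nonempty parts more than $2Dr$ apart. On vectors with profile $c$, each factor of $w$ acts as the sum of two operators on disjoint regions. For a basis vector $b$ with restrictions $b',b''$ to these regions,

$$\langle b|w|b\rangle=\sum_{I\subset\{1,\dots,D\}}\langle b'|w_I|b'\rangle\,\langle b''|w_{I^c}|b''\rangle,$$

where $w_I$ is the ordered subproduct with positions in $I$.

Here $b'$ and $b''$ are $m$-tuples of configurations. Deleting their empty entries does not change the matrix elements. Fix the reduced tuples, of lengths $m',m''\ge1$. The number of $m$-tuples $b$ that reduce to them is the coefficient of $\xi^{m'}\eta^{m''}$ in $(\xi+\eta+\xi\eta)^m$. Their total weight in (2) is therefore the coefficient of $\xi^{m'}\eta^{m''}$ in

$$\log(1+\xi+\eta+\xi\eta)=\log(1+\xi)+\log(1+\eta),$$

which is zero. ∎

**Smooth functions.** All spectra that occur lie in one bounded interval. Let $q_i$ be its Chebyshev polynomials. For a smooth kernel $\varphi(s,s')=\sum\varphi_{ij}q_i(s)q_j(s')$, put

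$$\varphi(H)[A]=\sum_{i,j}\varphi_{ij}\,q_i(H)Aq_j(H).$$

The coefficients decay faster than any power, and products of kernels correspond to composition of these maps.

By an *expression* we mean a polynomial in extensive operators, smooth functions $f(H)$ and terms $\varphi(H)[A]$. Truncating all series at order $D$ turns an expression $Q$ into a polynomial $Q_D$ of degree $O(D)$, with $\|Q_\alpha-(Q_D)_\alpha\|=O(D^{-\infty})$. The rank of $\Pi_c$ is bounded, so Lemma 1 gives

$$\langle Q\rangle_c=O\big((1+\operatorname{diam}c)^{-\infty}\big). \tag{A1}$$

Call $Q$ *anchored* if each of its monomials contains an extensive operator supported in a vertical strip and one supported in a horizontal strip. By Lemma 1, $\langle Q_D\rangle_c$ then vanishes unless all particles are within $O(D)$ of the crossing. There are $O(D^{2N})$ such profiles. Hence $\tau(Q)$ converges absolutely and

$$\tau(Q)=\tau(Q_D)+O(D^{-\infty}). \tag{A2}$$

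The connected trace is cyclic on anchored products. Indeed, for polynomials Lemma 1 lets us restrict all operators to a large finite box, where $\tau$ is a linear combination of matrix traces. The general case follows from (A2).

The operator $J_\nu=[H,\Theta_\nu]$ is extensive and, by number conservation, supported in a strip. Also $[f(H),\Theta_\nu]=f^{[1]}(H)[J_\nu]$, where $f^{[1]}(s,s')=(f(s)-f(s'))/(s-s')$. Under (1) we have $P=g(H)$ for any smooth $g$ that drops from $1$ to $0$ inside the gap. So the expression in (3) is anchored and its connected trace converges.

Introduce the smooth antisymmetric kernel

$$\kappa_f(s,s')=\frac{f(s)-f(s')}{(s-s')^2}-\frac{f'(s)+f'(s')}{2(s-s')},\qquad K_f=\kappa_f(H)[J_1].$$

Multiplying the kernel by $s-s'$ gives

$$[H,K_f]=[f(H),\Theta_1]-\tfrac12\{f'(H),J_1\}. \tag{A3}$$

**Lemma 2.** *Let $f$ take only the values $0$ and $1$ in a neighborhood of all $\operatorname{spec}H_\alpha$, and put $F=f(H)$. Then*

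$$\tau\big(F[[F,\Theta_1],[F,\Theta_2]]\big)=\tau(K_fJ_2).$$

*Proof.* The kernel $\kappa_f$ vanishes where both arguments lie in the interior of the same level set of $f$. Inserting smooth cutoffs gives $FK_fF=(1-F)K_f(1-F)=0$. By cyclicity, only the off-diagonal part of $J_2$ contributes to $\tau(K_fJ_2)$.

Put $a=[F,\Theta_1]$ and $b=[F,\Theta_2]$. That off-diagonal part is $[H,[F,b]]$, and (A3) reads $[H,K_f]=a$. Therefore

$$\tau(K_fJ_2)=\tau\big([K_f,H][F,b]\big)=-\tau\big(a[F,b]\big)=\tau\big(F[a,b]\big).\qquad∎$$

**Lemma 3.** *Let $\Delta'$ be a closed interval inside an $N$-particle gap of $H$. There are $R,\eta>0$ with the following property. Let $H'$ be a Hamiltonian on the plane or a torus, with the same range and bounds. Suppose the $R$-neighborhood of every profile can be identified with that of a profile in the plane so that, after an on-site gauge transformation, the terms of $H'$ and $H$ differ by at most $\eta$. Then no $H'_\alpha$ has spectrum in $\Delta'$.*

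*Proof.* Take a smooth $\zeta$ supported in the gap and equal to $1$ on $\Delta'$. Its truncation satisfies $\|\zeta_D(H_\alpha)\|=O(D^{-\infty})$. Let $R=Dr$. Each nonzero matrix element of $\zeta_D(H'_\alpha)$ equals one of $\zeta_D(H_\alpha)$ in modulus, up to an error that vanishes as $\eta\to0$ at fixed $D$.

Each row has $O(D^{2N})$ nonzero entries. Choosing first $D$ large and then $\eta$ small, the Schur test gives $\|\zeta(H'_\alpha)\|<1$. ∎

## Appendix B. Derivation of the bulk-edge correspondence

**Proof of Theorem 1(i).** Convergence was shown above, and $P$ is constant in the gap.

Let $J_2^\ell$ be $J_2$ with the horizontal line moved to height $\ell$. Then $J_2^\ell-J_2^{\ell'}=\pm[H,W]$, where $W$ counts the particles between the two lines. By cyclicity and (A3),

$$\tau(K_g[H,W])=-\tau([P,\Theta_1]W)=0.$$

The last equality holds profile by profile, because $\Theta_1$ and $W$ are scalars on the range of $\Pi_c$. By Lemma 2, $\sigma_N$ is independent of $\ell$. Exchanging the two directions treats the vertical line.

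Now let $H,H'$ be nearby points of a path. Form $H^\sharp$ from the terms of $H$ for $x_2\ge0$ and those of $H'$ for $x_2<0$. It is close to $H$ in norm on every $\mathcal H_\alpha$, so all three Hamiltonians share a gap. Move the horizontal line to $\ell\to\pm\infty$. Lemma 1 and (A2), with $D$ a small multiple of $|\ell|$, give $\sigma_N(H)=\sigma_N(H^\sharp)=\sigma_N(H')$. ∎

The same patching applies to the bulk of (9) with two nearby fluxes $\beta,\beta'$. On each cluster of cells of diameter $O(R)$, a gauge transformation reduces the difference of the hopping phases to $O(R|\beta-\beta'|)$. Lemma 3 then supplies the common gap. So $C_N$ is locally constant in $\beta$, and every gap can be continued to a rational flux.

**Proof of Theorem 2.** Put $g(s)=\int_s^\infty\rho$. Write $J_1^e$ and $K^e_g$ for the operators built from $H^e$, and let $Q=\frac12\{g'(H^e),J_1^e\}$. Then $I_N=-2\pi i\,\tau(Q)$.

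Suppose that $c$ has a particle at distance much larger than $D$ from the origin. If $c$ has large diameter or is far from the vertical line, then $\langle Q_D\rangle_c=0$ by Lemma 1. Otherwise all its particles are far from the edge, and $\langle Q_D\rangle_c$ takes its bulk value. That value is $O(D^{-\infty})$, because $g'(H_\alpha)=0$. This proves absolute convergence.

Let $W_\ell$ count the particles with $0\le x_2<\ell$. It equals $N$ on any fixed profile once $\ell$ is large, so dominated convergence gives

$$N\tau(Q)=\lim_{\ell\to\infty}\tau(QW_\ell).$$

As before, $\langle[g(H^e),\Theta_1]W_\ell\rangle_c=0$ for each $c$. The product $K_g^eW_\ell$ is anchored. So (A3) and cyclicity give, for large $\ell$,

$$\tau(QW_\ell)=-\tau([H^e,K^e_g]W_\ell)=-\tau(K_g^e[W_\ell,H^e])=-\tau(K_g^eJ_2^\ell).$$

The operator $J_2^\ell$ is supported near height $\ell$. By Lemma 1 and (A2), replacing $K^e_g$ by the bulk operator $K_g$ costs $O(\ell^{-\infty})$. Lemma 2 and Theorem 1(i) now give $NI_N=2\pi i\,\tau(K_gJ_2)=\sigma_N(E)$. Equation (6) gives the second form of (8). ∎

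**Positions in place of half-planes.** Put $\tilde J_\nu=[H,X_\nu]=\sum_\ell J_\nu^\ell$. For periodic $H$, let $\bar\tau$ denote the sum (2) over profiles modulo translations. Translating the profile is equivalent to translating the two lines. Hence

$$\tau(K_fJ_2)=\bar\tau(\Omega_f),\qquad \Omega_f=\kappa_f(H)[\tilde J_1]\,\tilde J_2. \tag{B1}$$

The same replacement of $\Theta_\nu$ by $X_\nu$ applies to (3), and to (7) for a periodic edge.

**Proof of the Corollary.** (a) If $E\notin\operatorname{spec}H^e_N$, periodicity along the edge shows that $H^e$ satisfies (1) at $(N/d,E/d)$ for every $d\mid N$. A narrow $\rho$ then gives $I_{N/d}=0$. By Theorem 2, all terms in (4) vanish.

(b) The same argument removes the terms with $d\ge2$, so $C_N=I_N/N$. Choose a smooth $\zeta$, equal to $1$ near $E$, whose support lies in $\Delta$ and misses $\operatorname{spec}H^e_\alpha$ for $m\ge2$. The convergence argument above shows that $\operatorname{Tr}\Pi_c\zeta(H^e_N)^2$ decays rapidly in the diameter and the height of $c$. So $\zeta(H_N^e)^2$ has finite trace per unit length.

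The Bloch fibers $\zeta(H_N^e(k))$ are therefore compact for almost every $k$, and by norm continuity for all $k$. The spectrum near $E$ thus consists of analytic eigenvalue branches $\varepsilon_a(k)$.

Take $\rho$ supported where $\zeta=1$. Only $\alpha=(N)$ contributes to (7), and $i[H^e,X_1]$ has fibers $N\partial_kH_N^e(k)$. Therefore

$$I_N=N\sum_a\int\rho(\varepsilon_a(k))\,\varepsilon_a'(k)\,dk,$$

which is $N$ times the net number of upward crossings. ∎

## Appendix C. Derivation of the integer quantization

In this appendix $H$ is periodic. We first prove Theorem 1(ii).

**Step 1: gaps on tori.** For $v\in G$ of order $d$, let $\Lambda_v=\mathbb Z^2/(L\mathbb Z^2+\mathbb Zv)$. This torus has area $L^2/d$ and no period shorter than $L/N$. The $L\times L$ torus is $\Lambda_0$.

Let $\epsilon>0$ be small, depending only on $N$ and $r$. For $R\le\epsilon L$, the $R$-neighborhood of a profile splits into pieces that are more than $r$ apart and much smaller than any period. Each piece lifts to the plane, where $\theta$ can be gauged away. By periodicity, the lifts can be placed far apart.

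Lemma 3 therefore applies for large $L$. A fixed interval around $E$ is free of the spectrum of $H(\theta)_\alpha$ on every $\Lambda_v$, for all $\theta$ and $\alpha$. We take $g'$ supported in this interval.

**Step 2: $\mathrm{Ch}(L)$ is an integer.** The commuting unitaries $U_\nu=e^{2\pi iX_\nu/L}$ satisfy $H(\theta+2\pi e_\nu/L)=U_\nu^\dagger H(\theta)U_\nu$. Conjugation by $T_v$ multiplies $U_\nu$ by $e^{\pm2\pi iNv_\nu/L}$, which equals $1$ for $v\in G$. So $S$ commutes with both $U_\nu$ and $H(\theta)$. The ranges of $SP(\theta)$ thus form a vector bundle over a two-torus, and (5) is its Chern number.

Since $\partial_\nu H(\theta)=i\tilde J_\nu(\theta)$, first-order perturbation theory gives

$$\mathrm{Ch}(L)=\frac{i}{2\pi N^2}\sum_{v\in G}\chi(v)\int\operatorname{Tr}_{\mathcal H_N(\Lambda_0)}(T_v\Omega_g)\,d^2\theta. \tag{C1}$$

**Step 3: traces containing a translation.** Let $v$ have order $d$, and let $Q$ be a polynomial in $H,\tilde J_1,\tilde J_2$ of degree at most $\epsilon L/r$. We claim that

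$$\operatorname{Tr}_{\mathcal H_N(\Lambda_0)}(T_vQ)=\operatorname{Tr}_{\mathcal H_{N/d}(\Lambda_v)^{\otimes d}}(\mathcal C\,Q), \tag{C2}$$

where $\mathcal C$ permutes the factors cyclically. On the right, each extensive operator is summed over the factors.

To see this, group the basis vectors on $\Lambda_0$ by the projection of their profile to $\Lambda_v$. By step 1, the covering $\Lambda_0\to\Lambda_v$ is trivial over the $\epsilon L$-neighborhood of this projected profile. Its $d$ sheets identify these basis vectors with $d$-tuples of configurations on $\Lambda_v$. The identification turns $T_v$ into $\mathcal C$ and preserves the matrix elements of $Q$. Since $Q$ conserves the particle number of each sheet, only tuples with equal numbers contribute. This proves (C2).

The dimensions are $O(L^{2N})$, so (C2) also holds for $Q=\Omega_g$, up to an error $O(L^{-\infty})$.

Let $E_a$ be the eigenvalues of $H(\theta)$ on $\mathcal H_{N/d}(\Lambda_v)$, and put $s_j=jE_a+(d-j)E_b$. For every smooth kernel $\varphi$,

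$$\operatorname{Tr}\big(\mathcal C\,\varphi(H)[\tilde J_1]\tilde J_2\big)=d\sum_{a,b}(\tilde J_1)_{ab}(\tilde J_2)_{ba}\sum_{j=0}^{d-1}\varphi(s_{j+1},s_j). \tag{C3}$$

Both sides depend on finitely many values of $\varphi$, so it suffices to check $\varphi=e^{ps+p's'}$. Label the factors so that $\operatorname{Tr}(\mathcal C\,B_1\otimes\cdots\otimes B_d)=\operatorname{Tr}(B_1\cdots B_d)$. By cyclic symmetry we may put $\tilde J_2$ in the last factor and multiply by $d$. The term with $\tilde J_1$ in factor $j+1$ is then

$$\operatorname{Tr}\big(e^{[j(p+p')+p]H}\tilde J_1\,e^{[p'+(d-1-j)(p+p')]H}\tilde J_2\big),$$

which is the $j$th term of (C3).

Now take $\varphi=\kappa_g$. Each $s_j$ is an eigenvalue of the $d$-fold system, so $g'(s_j)=0$ by step 1. Also $s_{j+1}-s_j=E_a-E_b$. The sum over $j$ therefore telescopes to $\kappa_{g_d}(E_a,E_b)$, where $g_d(s)=g(ds)$. When $E_a=E_b$, both quantities vanish. Hence

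$$\operatorname{Tr}_{\mathcal H_N(\Lambda_0)}(T_v\Omega_g)=d\,\operatorname{Tr}_{\mathcal H_{N/d}(\Lambda_v)}\Omega_{g_d}+O(L^{-\infty}). \tag{C4}$$

**Step 4: dependence on the area.** For functionals on words in $H,\tilde J_1,\tilde J_2$, define

$$(\phi*\phi')(w)=\sum_I\phi(w_I)\,\phi'(w_{I^c}).$$

This product is commutative and associative. On a torus $\Lambda$, put $Z_n(w)=\operatorname{Tr}_{\mathcal H_n(\Lambda)}w$. The trace over $\mathcal H_\alpha$ is $Z_{n_1}*\cdots*Z_{n_m}$. So (2) says $\sum z^n\tau_n=\log_*(1+\sum z^nZ_n)$, or equivalently

$$Z_n=\sum_{m=1}^n\frac1{m!}\sum_{n_1+\dots+n_m=n}\tau_{n_1}*\cdots*\tau_{n_m}.$$

For words of length at most $\epsilon L/r$ on $\Lambda=\Lambda_v$, Lemma 1 and the lifting of step 1 give $\tau_n=|\Lambda|\,\bar\tau_n$ exactly, for every $\theta$. Hence $Z_n(w)$ is a polynomial in the area $|\Lambda|$ of degree at most $n$. Its coefficients do not depend on $\Lambda$ or $\theta$. It has no constant term, and its linear coefficient is $\bar\tau_n(w)$.

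**Step 5: extrapolation.** Fix a large integer $j_0$. Truncate each $\Omega_{g_d}$ at an order $D$ that is a sufficiently small multiple of $j_0$, and insert (C4) and step 4 into (C1). The $\theta$-integral gives a factor $(2\pi/L)^2$. For $j_0\le j\le j_0+2N-1$ we obtain

$$\mathrm{Ch}(Nj)=p_D(j)+O(j_0^{-\infty}), \tag{C5}$$

where $p_D$ is a polynomial of degree at most $2N-2$.

The constant term of $p_D$ comes from the linear coefficients in step 4. By (B1), (A2) and Lemma 2,

$$\lim_{D\to\infty}p_D(0)=\frac1{N^2}\sum_{v\in G}\chi(v)\,\sigma_{N/d(v)}\big(E/d(v)\big),$$

where $d(v)$ is the order of $v$. For $e\mid N$, the sum of $\chi$ over the elements whose order divides $e$ is $\delta_{e,1}$. By Möbius inversion, its sum over the elements of order $d$ is $\mu(d)$. The limit is therefore $C_N(E)$.

Let $\nabla$ be the forward difference in $j$. By (C5), $\nabla^{2N-1}\mathrm{Ch}(Nj_0)$ is an integer of size $O(j_0^{-\infty})$, so it vanishes for all large $j_0$. Thus $\mathrm{Ch}(Nj)$ eventually equals a fixed polynomial $p(j)$ of degree at most $2N-2$. Newton's formula gives

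$$p(0)=\sum_{i=0}^{2N-2}\binom{-j_0}{i}\,\nabla^i\mathrm{Ch}(Nj_0)\in\mathbb Z.$$

The binomial coefficients grow only polynomially in $j_0$, so (C5) also gives $p(0)=p_D(0)+O(j_0^{-\infty})$. Letting $j_0\to\infty$ yields $C_N(E)=p(0)\in\mathbb Z$. ∎

**Proof of Theorem 1(iii).** Choose steps $g_\pm$ that drop close to $E_\pm$. Put $f=g_+-g_-$ and $F=f(H)$. Then $F_\alpha=0$ for $m\ge2$, and $F$ on $\mathcal H_N$ is the spectral projection onto $[E_-,E_+]$. Since $K_f$ is linear in $f$, Lemma 2 gives

$$\sigma_N(E_+)-\sigma_N(E_-)=2\pi i\,\operatorname{tr}\big(F[[F,X_1],[F,X_2]]\big),$$

where $\operatorname{tr}$ is the ordinary trace per unit cell on $\mathcal H_N$.

By (A1), $\operatorname{tr}F<\infty$. Let $F(k)$ be $e^{-ik\cdot X/N}Fe^{ik\cdot X/N}$ acting on cotranslation-invariant functions, as in [1]. These projections are smooth in $k$, so their rank is constant and finite. The operator $i[F,X_\nu]$ has fibers $N\partial_\nu F(k)$. Hence

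$$\sigma_N(E_+)-\sigma_N(E_-)=\frac{N^2}{2\pi i}\int_{\rm BZ}\operatorname{Tr}\big(F(k)[\partial_1F(k),\partial_2F(k)]\big)\,d^2k,$$

which is $N^2$ times the total c.o.m. Chern number.

For $d\ge2$, the whole interval $[E_-/d,E_+/d]$ lies in an $(N/d)$-particle gap. The other terms of (4) therefore do not change. ∎

**Free bosons.** For one-body operators, $Z_n$ is the average over permutations of traces on $\mathcal H_1^{\otimes n}$. These traces factor over cycles in the $*$ product, so on a torus $\tau_N(Q)=N^{-1}\operatorname{Tr}_{\mathcal H_1^{\otimes N}}(\mathcal C\,Q)$. Apply (C3) with $d=N$, divide by the area and let $L\to\infty$. This gives $\sigma_N(E)=\sigma_1(E/N)=C_1(E/N)$, as stated in section 2.
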